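\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{h_{\mathrm{top}}}
\newcommand{\hm}{h_{\min}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title{Topological entropy of minimal geodesics and volume growth in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

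\begin{abstract}
On a closed surface the topological entropy of the minimal geodesics equals the volume entropy. We prove this equality on every closed manifold, of any dimension and with any fundamental group, for a residual and prevalent set of smooth metrics in each conformal class. A restriction on the metric is necessary: the equality fails for some metric on every closed manifold of dimension at least three with infinite fundamental group, in particular on all such manifolds of hyperbolic type.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$, with universal covering $p:\tilde M\to M$ and deck group $\Gamma$. We write $\RR$ for the space of smooth Riemannian metrics on $M$ with the $C^\infty$ topology. For $g\in\RR$ the volume entropy
\[ h(g)=\lim_{r\to\infty}\frac1r\log\vol B(o,r),\qquad o\in\tilde M, \]
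is a lower bound for the topological entropy of the geodesic flow $\phi^t$ on $SM$. The two agree in nonpositive curvature (Manning \cite{Ma}) and, more generally, in the absence of conjugate points (Freire and Ma\~n\'e \cite{FM}). In these cases every geodesic is \emph{minimal}, that is, its lifts realize the distance between any two of their points. For a general metric, let $\tilde\M\subset S\tilde M$ and $\M\subset SM$ be the sets of unit vectors tangent to minimal geodesics, and put
\[ \hm(g):=\h(\phi^t|_{\M}), \]
with the value $0$ if $\M$ is empty. The following is known.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{KOS}}]\label{known}
Every $g\in\RR$ satisfies $\hm(g)\ge h(g)$. If $n=2$, then $\hm(g)=h(g)$.
\end{theorem}

The inequality goes back to Katok and Hasselblatt \cite{KH}. The equality is the main result of Knieper, Ogouyandjou and Schr\"oder \cite{KOS}, the case of the torus being due to Glasmachers \cite{Gl}. In \cite{KOS} the hope is expressed that equality holds in all dimensions when $M$ is of hyperbolic type, i.e.\ carries some metric of negative curvature. The problem is reduced there to the entropy expansiveness of the flow on $\tilde\M$ (see section \ref{defs}), which is left open.

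Our main result gives both properties for generic metrics, with no assumption on $M$. Following \cite{HSY}, a Borel set $\G\subset C^\infty(M)$ is called \emph{prevalent} if there is a random function $U$ with compactly supported law such that, for every $u_0\in C^\infty(M)$, almost surely $u_0+U\in\G$.

\begin{theorem}\label{generic}
Let $M$ be any closed manifold and let $\K\subset\RR$ be a countable union of compact sets. There is a dense and prevalent $G_\delta$ set $\G\subset C^\infty(M)$ such that
\[ \hm(e^{2u}g)=h(e^{2u}g)\qquad\text{for all }u\in\G,\ g\in\K. \]
For each of these metrics the flow on $\tilde\M$ is $\beta$-entropy-expansive for every $\beta>0$. Both conclusions also hold on a dense $G_\delta$ subset of $\RR$.
\end{theorem}

If $\K$ is a point, this is the generic equality in a conformal class. One may also take for $\K$ any continuous finite-parameter family, or the set of all real-analytic metrics; a single conformal factor then works for all of them. In this sense the exceptional metrics have infinite codimension. Since $h$ is continuous, we also get $h(g)=\liminf_{g'\to g}\hm(g')$ for every $g\in\RR$.

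Exceptional metrics do exist, so the statement hoped for in \cite{KOS} is false.

\begin{theorem}\label{counter}
Let $n\ge3$ and let $\pi_1(M)$ be infinite. For every $H>0$ there is $g\in\RR$ with $h(g)\le1$ and $\hm(g)\ge H$.
\end{theorem}

By \cite[Corollary 1.3]{KOS}, the entropy expansiveness asked for there fails as well. If $\pi_1(M)$ is finite, both entropies vanish. Theorems \ref{known} and \ref{counter} therefore give a classification.

\begin{cor}
The equality $\hm(g)=h(g)$ holds for all metrics on $M$ if and only if $n=2$ or $\pi_1(M)$ is finite.
\end{cor}

Our last result shows how close the exceptions come to the classical examples.

\begin{theorem}\label{sharp}
Let $n\ge3$.
\begin{itemize}
\item[(i)] Let $g$ have negative sectional curvature and let $H>0$. There are smooth functions $u_\e$, bounded in $C^2$ and tending to $0$ in $C^{1,\alpha}$ for every $\alpha<1$ as $\e\to0$, with $\hm(e^{2u_\e}g)\ge H$.
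\item[(ii)] The flat metric on the torus $T^n$ has a neighborhood in $\RR$ in which the metrics with $\hm(g)>0=h(g)$ are dense.
\end{itemize}
\end{theorem}

In (i) we have $h(e^{2u_\e}g)\to h(g)$, so equality fails if $H>h(g)$. On the other hand it holds on a $C^2$-neighborhood of $g$, by Manning's theorem. By (ii), the dense $G_\delta$ subset of $\RR$ in theorem \ref{generic} cannot in general be replaced by an open dense one.

Generic properties of minimizers have been studied since Ma\~n\'e \cite{Mane2}; see Bernard and Contreras \cite{BC} and, for conformal perturbations, Contreras and Miranda \cite{CM}. Closest to theorem \ref{generic} are two results on Tonelli Lagrangians at a fixed cohomology class. Contreras \cite{Co}, adapting a theorem of Morris \cite{Mo}, proved that $C^k$-generic \emph{hyperbolic} Ma\~n\'e sets have zero entropy. Du, Su and Thieullen \cite{DST} proved that the Aubry set of a $C^2$-generic potential is a periodic orbit or an equilibrium. Both use approximation by periodic orbits. Our argument needs neither periodic orbits nor hyperbolicity, and it treats all minimal geodesics at once in the $C^\infty$ topology (compare remark \ref{abelian}).

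The idea is the following. Excess entropy produces many minimal segments with exponentially close endpoints. Among them we find a long sequence in which each segment visits a small ball missed by its predecessors. A random conformal factor supported on such balls is very unlikely to leave all their lengths almost equal. This last step is a variant of the isolation lemma of Mulmuley, Vazirani and Vazirani \cite{MVV}; see \cite{BV} for continuous weights.

The counterexamples combine two older ideas: Ma\~n\'e's observation \cite{Mane1} that the orbits of any vector field can be made minimizing, and the short tubes of Hedlund's examples \cite{He,Ba}. On tori the existence of some metric with $\hm>h$ follows readily from the first idea alone. What has to be added in general is minimality with respect to the whole fundamental group.

Section 2 reduces the equality to a count of minimal segments. Section 3 estimates this count for random conformal factors and proves theorem \ref{generic}. Section 4, which is independent of section 3, proves theorems \ref{counter} and \ref{sharp}.

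\section{Topological entropy and minimal segments}

\subsection{Definitions}\label{defs}

Geodesics have unit speed, and $c_v$ is the geodesic with $\dot c_v(0)=v$. A family of curves in $M$ or $\tilde M$ is \emph{$(T,\rho)$-separated} if any two distinct members satisfy
\[ \max_{0\le t\le T}d(c(t),c'(t))\ge\rho . \]
For a subset $F$ of $SM$ or $S\tilde M$, let $s_T(F,\rho)$ be the largest cardinality of such a family of geodesics $c_v$ with $v\in F$. For compact $F$ the topological entropy is
\[ \h(\phi^t,F)=\lim_{\rho\to0}\varlimsup_{T\to\infty}\frac1T\log s_T(F,\rho). \]
If $F\subset SM$ is compact and invariant, the upper limit may be replaced by the lower limit \cite[Section 7.2]{W}. For $v\in\tilde\M$ put
\[ Z_\beta(v)=\{w\in\tilde\M: d(c_v(t),c_w(t))\le\beta\ \ \forall t\in\R\}. \]
As in \cite{Bo,KOS}, the flow on $\tilde\M$ is \emph{$\beta$-entropy-expansive} if $\h(\phi^t,Z_\beta(v))=0$ for all $v\in\tilde\M$.

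\begin{definition}
Let $N_g(T,\rho)$ be the largest cardinality of a $(T,\rho)$-separated family of minimizing $g$-geodesics $[0,T]\to\tilde M$ whose initial points form a set of diameter at most $1$, and whose terminal points do so too. We call $g$ \emph{sparse} if for every $\e>0$ there are arbitrarily large $T$ with
\[ N_g(T,\e)\le e^{\e T}. \]
\end{definition}

The number $N_g(T,\rho)$ is finite because $M$ is compact, and it is nonincreasing in $\rho$.

\begin{lemma}\label{usc}
For fixed $T,\rho$ the function $g\mapsto N_g(T,\rho)$ is upper semicontinuous on $\RR$. The sparse metrics form a $G_\delta$ set.
\end{lemma}

\begin{proof}
Let $g_i\to g$ and $N_{g_i}(T,\rho)\ge N$. Move the corresponding families by deck transformations so that they start in a fixed compact set. Along a subsequence they converge to $N$ minimizing $g$-geodesics. All inequalities in the definition pass to the limit, so $N_g(T,\rho)\ge N$. Finally, the set of sparse metrics is $\bigcap_{j\in\N}\bigcup_{T\ge j}\{g: N_g(T,1/j)\le e^{T/j}\}$.
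\end{proof}

\subsection{An upper bound for the entropy}

\begin{prop}\label{sparse}
If $g$ is sparse, then $\hm(g)=h(g)$ and the flow on $\tilde\M$ is $\beta$-entropy-expansive for every $\beta>0$.
\end{prop}

\begin{proof}
Choose a ball $B(o,a)\subset\tilde M$ that projects onto $M$. Lift a $(T,\rho)$-separated family of minimal geodesics so that it starts in $B(o,a)$. At time $T$ it lies in $B(o,T+a)$, which can be covered by $C\vol B(o,T+a+1)$ sets of diameter at most $1$. Hence, with a larger $C$,
\[ s_T(\M,\rho)\le C\vol B(o,T+a+1)\cdot N_g(T,\rho). \]
Sparseness gives $\varliminf_T\frac1T\log s_T(\M,\rho)\le h(g)+\e$ for all $0<\e\le\rho$. So $\hm(g)\le h(g)$, and theorem \ref{known} gives equality.

Now let $v\in\tilde\M$ and $N_g(T,\e)\le e^{\e T}$. Every closed ball of radius $\beta$ is covered by $C_\beta$ sets of diameter at most $1$. For each $i$, a maximal $(T,\e)$-separated family among the segments $c_w|_{[iT,(i+1)T]}$, $w\in Z_\beta(v)$, therefore has at most $C_\beta^2e^{\e T}$ members. Every such segment is at distance less than $\e$ from one of them. Thus
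\[ s_{mT}(Z_\beta(v),2\e)\le(C_\beta^2e^{\e T})^m\qquad\forall m\in\N. \]
The growth rate at scale $2\e$ is at most $\e+\frac2T\log C_\beta$. Let $T\to\infty$ and then $\e\to0$.
\end{proof}

\section{The generic case}

Fix a reference metric $g_*$. Objects belonging to it carry the index $*$, and it defines norms $\|\cdot\|_{C^s}$ which increase with $s$. For $A\ge1$ put
\[ \RR_A=\{g\in\RR: A^{-2}g_*\le g\le A^2g_*,\ \|g\|_{C^2}\le A\}. \]
Functions and metrics on $M$ are identified with their lifts. By proposition \ref{sparse} we have to show that generic metrics are sparse.

\subsection{Geodesics close to a union of geodesics}

\begin{lemma}\label{twopoint}
There are $\ell\in(0,1)$ and $C_0,\lambda\ge1$, depending only on $A$, such that every $g\in\RR_A$ has injectivity radius at least $10\ell$ and the following property. If $0<\tau,\eta\le\ell$ and two geodesics $c,c':\R\to M$ satisfy $d(c(t),c'(t))\le\eta$ for $t=0$ and $t=\tau$, then
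\[ d(c(t),c'(t))\le C_0\,e^{\lambda|t|}\,\eta/\tau\qquad\forall t\in\R. \]
\end{lemma}

\begin{proof}
Curvature, diameter and volume are uniformly controlled on $\RR_A$, which bounds the injectivity radius from below. In a fixed finite atlas the Christoffel symbols are uniformly bounded in $C^1$. For small $\ell$ both geodesics stay in one chart on $[0,\tau]$, and there $z=c-c'$ satisfies $|\ddot z|\le C(|z|+|\dot z|)$. With $\mu=\max_{[0,\tau]}|\dot z|$ we get
\[ \mu\le\frac{|z(\tau)-z(0)|}{\tau}+\tau\max_{[0,\tau]}|\ddot z|\le C\frac\eta\tau+C\ell\mu . \]
So $\mu\le 2C\eta/\tau$ if $\ell$ is small. The geodesic sprays have a common Lipschitz constant on bounded subsets of $TM$, and Gronwall's inequality finishes the proof.
\end{proof}

The next lemma says that few geodesics can stay very close to a given union of geodesics.

\begin{lemma}\label{thin}
There is $C_1$, depending only on $A$, with the following property. Let $g\in\RR_A$, $J,k\in\N$, $T\ge J$, $0<\rho\le1$ and $R>0$ with
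\[ C_1\,kT\,e^{\lambda T/J}R\le\rho . \]
Let $X\subset M$ be the union of the images of at most $k$ geodesics $\alpha_i:[0,T]\to M$. Then a $(T,\rho)$-separated family of geodesics $[0,T]\to M$ contained in the closed $R$-neighborhood of $X$ has at most $(C_1kT/\rho)^J$ members.
\end{lemma}

\begin{proof}
Cut the $\alpha_i$ into a total of $P\le2kT/\ell$ arcs of length at most $\ell$, and cut $[0,T]$ into $J$ intervals of equal length. Let $I$ be one of these intervals and $c$ a member of the family.

Choose $P+1$ times in $I$ with spacing $\ell/P$. At two of them, $t_1<t_2$, the geodesic $c$ is $R$-close to the same arc, say to its points $\alpha_i(s_1)$ and $\alpha_i(s_2)$. Put $\tau=t_2-t_1\in[\ell/P,\ell]$. Geodesics of length at most $\ell$ minimize, so $\big||s_2-s_1|-\tau\big|\le2R$. Extend $\alpha_i$ to $\R$. For a suitable sign, the geodesic
\[ c'(t)=\alpha_i(s_1\pm(t-t_1)) \]
is then $3R$-close to $c$ at the times $t_1$ and $t_2$. If $C_1$ is large, then $3R\le\ell$ and lemma \ref{twopoint} gives
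\[ d(c(t),c'(t))\le3C_0\,e^{\lambda T/J}RP/\ell\le\rho/8\qquad\forall t\in I. \]
Write $c'(t)=\alpha_i(s\pm t)$ with $|s|\le2T$, and round $s$ to a multiple of $\rho/8$. In this way $c|_I$ is determined up to an error $\rho/4$ by the index $i$, the sign and the rounded value of $s$. There are at most $C_1kT/\rho$ such triples. Two members with the same triples on all $J$ intervals stay $\rho/2$-close and therefore coincide.
\end{proof}

\subsection{Random conformal factors}

For small $r>0$ let $q_1,\dots,q_\nu$ be a maximal $r$-separated subset of $(M,g_*)$, so that $\nu\le Cr^{-n}$. Choose smooth $\psi_i:M\to[0,1]$ equal to $1$ on $\bar B_*(q_i,2r)$, supported in $\bar B_*(q_i,3r)$, and with $\|\psi_i\|_{C^s}\le C_sr^{-s}$. For $\sigma>0$ define
\begin{equation}\label{W}
W=\sigma\sum_{i=1}^\nu\omega_i\psi_i ,
\end{equation}
where the $\omega_i$ are independent and uniformly distributed in $[0,1]$. The supports overlap with bounded multiplicity, so $\|W\|_{C^s}\le C_s'\sigma r^{-s}$.

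Let also $T,\delta>0$ and $k\in\N$ be given.

\begin{definition}
Let $x,y\in\tilde M$ and let $\mathbf i=(i_1,\dots,i_k)$ be distinct indices in $\{1,\dots,\nu\}$. For $1\le j\le k$ let $\mathcal C_j$ be the set of piecewise smooth curves $c$ in $\tilde M$ from $\bar B_*(x,\delta)$ to $\bar B_*(y,\delta)$ such that
\[ \int_c\psi_{i_j}\,ds_*\ge r\qquad\text{and}\qquad\psi_{i_l}=0\text{ along $c$ for all }l>j . \]
Let $m_j(g)\in[0,\infty]$ be the infimum of the $g$-lengths of these curves. We call $(x,y,\mathbf i)$ an \emph{$\eta$-tie} for $g$ if $|m_j(g)-T|\le\eta$ for $j=1,\dots,k$.
\end{definition}

Note that the sets $\mathcal C_j$ do not depend on $g$.

\begin{lemma}\label{isolation}
Suppose that $e^{2W}g\in\RR_A$ for all values of $\omega$. Then for each $(x,y,\mathbf i)$
\[ \PP\big((x,y,\mathbf i)\text{ is an $\eta$-tie for }e^{2W}g\big)\le\Big(\frac{2A\eta}{\sigma r}\Big)^k . \]
\end{lemma}

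\begin{proof}
We may assume that all $\mathcal C_j$ are nonempty. Then $m_j=m_j(e^{2W}g)$ is continuous in $\omega$. Fix the $\omega_i$ whose index does not occur in $\mathbf i$. By the second condition on $\mathcal C_j$, the number $m_j$ depends only on $\omega_{i_1},\dots,\omega_{i_j}$.

Raising $\omega_{i_j}$ by $t$ multiplies the length element by $e^{t\sigma\psi_{i_j}}\ge1+t\sigma\psi_{i_j}$. By the first condition, this increases the length of every curve in $\mathcal C_j$, and hence $m_j$, by at least $t\sigma r/A$. So for fixed $\omega_{i_1},\dots,\omega_{i_{j-1}}$ the inequality $|m_j-T|\le\eta$ confines $\omega_{i_j}$ to an interval of length at most $2A\eta/(\sigma r)$. Now integrate over $\omega_{i_k},\dots,\omega_{i_1}$, in this order.
\end{proof}

\subsection{Generic metrics are sparse}

The main estimate is the following.

\begin{prop}\label{key}
Let $\K\subset\RR$ be compact, $s\ge2$ an integer and $0<\e<1$. For every sufficiently large $T$ there is a random function $W$ of the form \eqref{W}, with $\|W\|_{C^s}\le\e$ for all $\omega$, such that
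\[ \PP\Big(\exists g\in\K:\ N_{e^{2(u+W)}g}(T,\e)>e^{\e T}\Big)\le\e \]
for every $u\in C^\infty(M)$ with $\|u\|_{C^2}\le s$.
\end{prop}

\begin{proof}
The event is closed by lemma \ref{usc} and the compactness of $\K$. Choose $A$ such that $e^{2v}g\in\RR_A$ whenever $g\in\K$ and $\|v\|_{C^2}\le s+1$. With $\ell,\lambda$ from lemma \ref{twopoint} put
\[ \rho=\min\{\e,\ell\},\quad a=\frac{\e}{4n},\quad b=\frac{a}{n+s+3},\quad J=\Big\lceil\frac{4\lambda}{b}\Big\rceil,\quad\kappa=\min\Big\{\frac b4,\frac{\e}{4J}\Big\}. \]
These numbers do not depend on $T$. Our scales are
\[ \delta=e^{-aT}=r^{n+s+3},\qquad r=e^{-bT},\qquad\sigma=r^{s+1},\qquad k=\lceil e^{\kappa T}\rceil . \]
Below, $C$ denotes constants depending only on $\K,s,\e$, and $T$ is large in terms of the same data. In particular $\|W\|_{C^s}\le Cr\le\e$.

Let $Y\subset\tilde M$ be the preimage of a maximal $\delta$-separated subset of $(M,g_*)$, and let $Y_0\subset Y$ contain one point of each $\Gamma$-orbit. A $g_*$-ball of radius $\varrho\ge1$ contains at most $e^{C\varrho}\delta^{-n}$ points of $Y$. Hence
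\[ \mathcal P=\{(x,y)\in Y_0\times Y: d_*(x,y)\le AT+2\} \]
has at most $e^{CT}$ elements.

\medskip
\underline{Step 1.} If $g\in\RR_A$ and $N_g(T,\e)>e^{\e T}$, then $g$ has a $4A\delta$-tie $(x,y,\mathbf i)$ with $(x,y)\in\mathcal P$.

Take a family realizing $N_g(T,\e)$. By the pigeonhole principle, it has a subfamily $\mathcal F$ with
\[ \#\mathcal F\ge C^{-1}\delta^{2n}e^{\e T}=C^{-1}e^{\e T/2} \]
whose members all run from $\bar B_*(x,\delta)$ to $\bar B_*(y,\delta)$, for some $x,y\in Y$. After a deck transformation $(x,y)\in\mathcal P$.

The distance between two members of $\mathcal F$ is less than $\rho$ at time $0$ and at least $\e$ at some later time, so at some time it equals $\rho$. As $\rho$ is below the injectivity radius, the projections to $M$ are $(T,\rho)$-separated. With $R=4Ar$ we have
\[ C_1kTe^{\lambda T/J}R\le CTe^{-bT/2}\le\rho,\qquad(C_1kT/\rho)^J\le CT^Je^{\e T/4}<\#\mathcal F . \]
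By lemma \ref{thin}, given at most $k$ members of $\mathcal F$, there is another one whose projection leaves the closed $R$-neighborhood of their projections. Inductively we obtain $c_1,\dots,c_k\in\mathcal F$ and points $z_j\in p(c_j[0,T])$ with
\[ d_*\big(z_l,\,p(c_j[0,T])\big)>4r\qquad\text{for }j<l . \]

Choose $i_j$ with $d_*(z_j,q_{i_j})\le r$. Then $\psi_{i_j}$ equals $1$ on $\bar B_*(z_j,r)$ and vanishes outside $\bar B_*(z_j,4r)$. It follows that $\psi_{i_l}=0$ along $c_j$ for $l>j$. Also $\int_{c_j}\psi_{i_j}ds_*\ge r$, since $c_j$ contains an arc of $g_*$-length $r$ with one end over $z_j$. So the $i_j$ are distinct and $c_j\in\mathcal C_j$, which gives $m_j(g)\le T$.

Conversely, the endpoints of any curve in $\mathcal C_j$ are within $g$-distance $2A\delta$ of those of $c_1$. As $c_1$ minimizes, $m_j(g)\ge T-4A\delta$.

\medskip
\underline{Step 2.} (reduction to finitely many metrics) Fix an integer $s'$ with $na/s'<\kappa/2$, and put $\eta=\delta/T$. By Kolmogorov and Tikhomirov \cite{KT}, a $C^{s'}$-bounded set of functions on an $n$-dimensional cube is covered by $\exp(C\eta^{-n/s'})$ balls of radius $\eta$ in the supremum norm. Since $\K$ is bounded in $C^{s'}$, there is a subset $\K'\subset\K$ with
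\[ \#\K'\le\exp(C\eta^{-n/s'})\le\exp(e^{\kappa T/2}) \]
such that each $g\in\K$ satisfies $e^{-2\eta}g\le g'\le e^{2\eta}g$ for some $g'\in\K'$.

These inequalities persist after multiplication by $e^{2(u+W)}$, and so the corresponding numbers $m_j$ differ by a factor between $e^{-\eta}$ and $e^{\eta}$. Thus a $4A\delta$-tie for $e^{2(u+W)}g$ is a $6A\delta$-tie for $e^{2(u+W)}g'$.

\medskip
\underline{Step 3.} On the event in the proposition, steps 1 and 2 yield $g'\in\K'$, $(x,y)\in\mathcal P$ and $\mathbf i$ such that $(x,y,\mathbf i)$ is a $6A\delta$-tie for $e^{2W}(e^{2u}g')$. By lemma \ref{isolation} the probability is at most
\[ \#\K'\cdot\#\mathcal P\cdot\nu^k\Big(\frac{12A^2\delta}{\sigma r}\Big)^k\le\exp\big(e^{\kappa T/2}+CT\big)\,(Cr)^k . \]
Since $r\to0$ and $k\ge e^{\kappa T}$, this tends to $0$ as $T\to\infty$.
\end{proof}

\begin{proof}[Proof of \ref{generic}]
Write $\K$ as an increasing union of compact sets $\K_j$, $j\ge2$. Apply proposition \ref{key} to $\K_j$ with $s=j$ and $\e=\e_j:=2^{-j}$. This gives times $T_j\ge j$ and random functions $W_j$, which we take to be independent. The sets
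\[ \mathcal O_j=\{u\in C^\infty(M): N_{e^{2u}g}(T_j,\e_j)\le e^{\e_jT_j}\ \ \forall g\in\K_j\} \]
are open, by lemma \ref{usc} and compactness. Hence $\G=\bigcap_{m\ge2}\bigcup_{j\ge m}\mathcal O_j$ is a $G_\delta$ set, and $e^{2u}g$ is sparse for all $u\in\G$ and $g\in\K$.

The series $U_m=\sum_{j\ge m}W_j$ converges in $C^\infty(M)$, uniformly in the random coefficients. So its law has compact support, and $\|U_m\|_{C^m}\le2^{1-m}$. Fix $u_0\in C^\infty(M)$. For all large $j$ the function $u_0+U_m-W_j$ has $C^2$ norm at most $j$, and it is independent of $W_j$. Conditioning on it gives
\[ \PP(u_0+U_m\notin\mathcal O_j)\le2^{-j}. \]
Therefore $u_0+U_m\in\G$ almost surely. The case $m=2$ shows that $\G$ is prevalent, and letting $m\to\infty$ shows that it is dense.

In particular the sparse metrics are dense in $\RR$, and they form a $G_\delta$ set by lemma \ref{usc}. Proposition \ref{sparse} completes the proof.
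\end{proof}

\begin{remark}\label{abelian}\rm
Apart from the lower bound quoted from theorem \ref{known}, sections 2 and 3 use only that $\tilde M\to M$ is a regular covering. Take the maximal abelian covering, whose volume growth is polynomial. We find that for a residual and prevalent set of metrics in each conformal class, the geodesics that are minimal in this covering have zero topological entropy. The Ma\~n\'e set of $\frac12|v|_g^2$ at a nonzero cohomology class consists of such geodesics, traversed at one constant speed. So these Ma\~n\'e sets generically have zero entropy, for all classes simultaneously.
\end{remark}

\section{Metrics with excess entropy}

In this section $n\ge3$. We use two elementary facts.
\begin{itemize}
\item[(a)] If $B:\tilde M\to\R$ is $1$-Lipschitz and increases along a unit speed arc by the length of the arc, then the arc is a minimizing geodesic.
\item[(b)] Given a metric $g$, a $1$-form $\theta$ and a vector field $X$ with $\theta(X)=1$, let $g_X$ be the metric that equals $g$ on $\ker\theta$ and has $X$ as a unit normal to $\ker\theta$. Then $|X|=|\theta|=1$ with respect to $g_X$.
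\end{itemize}

\subsection{Manifolds with infinite fundamental group}

\begin{proof}[Proof of \ref{counter}]
Let $S$ be a finite symmetric generating set of $\Gamma$, with word length $|\cdot|$. Fix $m\ge2$ and put $\mathcal A=S\times\{1,\dots,m\}$. We shall realize each generator by $m$ tubes of length $1$.

\medskip
\underline{Step 1.} (a horseshoe) Let $Q=[-1,1]^{n-1}$. For $a\in\mathcal A$ choose pairwise disjoint closed intervals $I_a\subset(-1,1)$ and pairwise disjoint closed cubes $J_a\subset(-1,1)^{n-2}$. Put
\[ Q_a^+=I_a\times[-1,1]^{n-2},\qquad Q_a^-=[-1,1]\times J_a . \]
Let $f_a:Q_a^+\to Q_a^-$ be an affine bijection acting on each coordinate separately; its orientation will be chosen in step 2. It expands the first coordinate and contracts the others. Hence for each $(a_k)\in\mathcal A^\Z$ there is exactly one sequence $x_k\in Q_{a_k}^+$ with $x_{k+1}=f_{a_k}(x_k)$. It satisfies $x_k\in\Int Q^+_{a_k}\cap\Int Q^-_{a_{k-1}}$, and the points of all these sequences form a compact set $\Lambda_0$.

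\medskip
\underline{Step 2.} (tubes) Embed $[-2,2]^{n-1}\times[-1,1]$ in $M$ as a coordinate box. Identify $Q$ with $Q\times\{0\}$ and use it as the base point of $\pi_1(M)$. For $a=(s,i)$ choose a smooth map $\Phi_a:Q_a^+\times[0,1]\to M$ such that
\begin{itemize}
\item $\Phi_a(x,t)=(x,t)$ for $t$ near $0$, and $\Phi_a(x,t)=(f_a(x),t-1)$ for $t$ near $1$;
\item the restrictions to $Q_a^+\times(0,1)$ are embeddings whose images are pairwise disjoint and miss $Q$;
\item the paths $\Phi_a(x,\cdot)$ represent $s$.
\end{itemize}
To obtain such maps, first choose disjoint embedded core arcs that meet the box only in vertical end segments. This is possible since $n\ge3$. Thicken them to thin tubes, and widen the ends inside disjoint columns above the $Q_a^+$ and below the $Q_a^-$. Equally oriented embeddings of a disc in a connected manifold are isotopic. So the end at $t=1$ can be matched with $f_a$, once the orientation of $f_a$ is chosen according to whether $s$ preserves orientation.

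The union $U$ of the sets $\Phi_a(\Int Q_a^+\times(0,1))$ and $\Int Q_a^+\cap\Int Q_{a'}^-$ is open in $M$. On $U$ the tube coordinates define a smooth vector field $X=\partial_t$ and a closed form $\theta=dt$ with $\theta(X)=1$. The $X$-orbits through $\Lambda_0$ form a compact set $\Lambda\subset U$. By (b) and a partition of unity, there is a metric $g_1$ on $M$ with $|X|=|\theta|=1$ on an open set $U_1$, where $\Lambda\subset U_1\subset U$.

\medskip
\underline{Step 3.} (the metric) Fix a lift $\tilde Q$ of $Q$. A lifted tube of type $(s,i)$ starting on $\gamma\tilde Q$ ends on $\gamma s\tilde Q$. On this tube put
\[ b=(1-t)|\gamma|+t|\gamma s| . \]
This defines a function on $p^{-1}(U)$ which is locally a $1$-Lipschitz function of a primitive of $\theta$. In particular $|db|_{g_1}\le1$ almost everywhere on $p^{-1}(U_1)$.

Choose a nonnegative $\zeta\in C_c^\infty(\tilde M)$ with $\sum_\gamma\zeta\circ\gamma^{-1}=1$, and put $b_0=\sum_\gamma|\gamma|\,\zeta\circ\gamma^{-1}$. At a given point only boundedly many $\gamma$ contribute, and their word lengths differ by a bounded amount. Hence $db_0$ is bounded on $\tilde M$, and $b-b_0$ is bounded on $p^{-1}(U)$. Let $\chi\in C_c^\infty(U_1)$ equal $1$ on an open set $U_2\supset\Lambda$. Then
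\[ B=\chi b+(1-\chi)b_0 \]
is $L$-Lipschitz on $(\tilde M,g_1)$ for some $L\ge1$, and $|dB|_{g_1}\le1$ almost everywhere on $p^{-1}(U_2)$.

Choose a smooth function $\mu\ge1$ on $M$ with $\mu=1$ near $\Lambda$ and $\mu\ge L$ outside $U_2$, and put $g=\mu^2g_1$. Then $B$ is $1$-Lipschitz for $g$, and the orbits in $\Lambda$ have unit speed.

\medskip
\underline{Step 4.} (the entropies) Let $o\in\tilde Q$ lie over $\Lambda_0$. Since $B(\gamma o)=|\gamma|$, we have $d(o,\gamma o)\ge|\gamma|$ for all $\gamma$. Therefore $h(g)\le\log\#S$.

As $\Gamma$ is infinite, there are arbitrarily long geodesic words. By a diagonal argument there is a sequence $(s_k)\in S^\Z$ with $|s_k\cdots s_{l-1}|=l-k$ for all $k<l$. Take any $(i_k)\in\{1,\dots,m\}^\Z$ and consider the orbit in $\Lambda$ with itinerary $a_k=(s_k,i_k)$. Lift its arc from $x_k$ to $x_l$ so that it starts on $\tilde Q$. The lift has length $l-k$ and ends on $s_k\cdots s_{l-1}\tilde Q$, so $B$ increases along it by $l-k$. By (a) the orbit is a minimal geodesic.

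If $\rho$ is the least distance between two of the sets $Q_a^+$, we obtain $s_T(\M,\rho)\ge m^T$ for $T\in\N$. So $\hm(g)\ge\log m$. Since $m$ is arbitrary and $S$ is fixed, rescaling $g$ proves the theorem.
\end{proof}

\subsection{Perturbations of negatively curved metrics}

For a conformal perturbation we need a horseshoe generated by gradients. Fix $\tau>0$. For $w\in C_c^\infty((0,\tau)\times\R^{n-1})$ let $f_w$ be the map from time $0$ to time $\tau$ of the equation $\dot y=\nabla_yw(t,y)$.

We use the structural stability of hyperbolic sets \cite[Section 18.2]{KH}. It says that a map which is sufficiently $C^1$-close to $f$ near a compact hyperbolic set of $f$ has a nearby hyperbolic set with conjugate dynamics.

\begin{lemma}\label{gradient}
For every $P\in O(n-1)$ and $m\ge2$ there is $w$ such that $P\circ f_w$ has a compact hyperbolic set on which it is conjugate to the full shift on $m$ symbols.
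\end{lemma}

\begin{proof}
Let $G$ be the set of diffeomorphisms of $\R^{n-1}$ that are limits of maps $f_w$ in the $C^1$ topology on compact sets. Concatenating and reparametrizing time shows that $G$ is closed under composition. Cutting off shows that $G$ contains the time-one map of every complete gradient field. In particular it contains all positive definite symmetric matrices. The Lie algebra of the closed group they generate contains all symmetric matrices and their commutators. Hence $G$ contains every linear map of positive determinant.

Next let $F\in C_c^\infty(\R)$ and $\eta>0$. In the linear coordinates $z_2=y_2/\eta$, $z_i=y_i$ for $i\ne2$, the gradient flow of $\eta y_2F(y_1)$ reads
\[ \dot z_1=\eta^2z_2F'(z_1),\qquad\dot z_2=F(z_1),\qquad\dot z_i=0\quad(i>2). \]
It is complete, and its time-one map lies in $G$ by the previous paragraph. Letting $\eta\to0$ we see that $G$ contains the shear $\Sigma(y)=y+F(y_1)e_2$.

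Put $K=10(m+1)$ and choose $F$ with $F(\xi)=K(\xi-i)$ for $|\xi-i|\le1/3$ and $i=1,\dots,m$. Let
\[ D(y)=(y_2,\pm y_1,y_3/2,\dots,y_{n-1}/2), \]
with the sign chosen so that $\det(P^{-1}D)>0$. The H\'enon-type map $f=D\circ\Sigma$ then satisfies $P^{-1}f\in G$. For each $(i_k)\in\{1,\dots,m\}^\Z$ the contraction principle gives a unique solution of
\[ \xi_k=i_k+(\xi_{k+1}\mp\xi_{k-1})/K,\qquad|\xi_k-i_k|\le1/3, \]
and in fact $|\xi_k-i_k|\le1/5$. (This is the anti-integrable argument of \cite{AA}.) The points $(\xi_k,\pm\xi_{k-1},0,\dots,0)$ form an orbit of $f$, and these orbits form a compact set conjugate to the full shift. On it $Df$ is the constant hyperbolic matrix $\left(\begin{smallmatrix}K&1\\ \pm1&0\end{smallmatrix}\right)\oplus\frac12\mathrm{Id}$. Now approximate $P^{-1}f$ by $f_w$ and apply structural stability.
\end{proof}

\begin{proof}[Proof of \ref{sharp} (i)]
Suppose the curvature is at most $-\kappa^2<0$. A shortest closed geodesic is embedded; let $\tau$ be its length and $c$ a lift. A parallel normal frame along $c$ gives global Fermi coordinates $(t,x)\in\R\times\R^{n-1}$ on $\tilde M$. The stabilizer of $c(\R)$ is generated by a map $\gamma(t,x)=(t+\tau,P^{-1}x)$ with $P\in O(n-1)$. The coordinate $t$ is the nearest point projection to $c$, so Jacobi field comparison gives
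\begin{equation}\label{proj}
|dt|_g\le1/\cosh(\kappa|x|).
\end{equation}

Choose $m\ge2$ with $\log m\ge H\tau$. Take $w$ from lemma \ref{gradient} and extend it to a $\gamma$-invariant function on $\R\times\R^{n-1}$. Let the ball $\{|y|<R\}$ contain the hyperbolic set and the projection of the support of $w$. Let $\chi:\R^{n-1}\to[0,1]$ be a smooth radial function equal to $1$ for $|y|\le R$ and supported in $\{|y|<2R\}$. Put
\[ b=t+\e^2w(t,x/\e),\qquad e^{2u_\e}=1+\chi(x/\e)\big(|db|_g^2-1\big). \]
The second formula is $\gamma$-invariant. For small $\e$ it defines a function on an embedded tube in $M$, which we extend by $u_\e=0$.

\medskip
\underline{Step 1.} (size of $u_\e$) In Fermi coordinates $g^{ij}=\delta^{ij}+O(|x|^2)$. So with $y=x/\e$ we have $g^{ij}=\delta^{ij}+\e^2E^{ij}_\e(t,y)$, where $E_\e$ is bounded in every $C^k$ on $[0,\tau]\times\{|y|\le2R\}$, uniformly in $\e$. Since
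\[ db=(1+\e^2\partial_tw)\,dt+\e\,\nabla_yw\cdot dx, \]
it follows that $u_\e=\e^2v_\e(t,x/\e)$ with $v_\e$ bounded in the same sense. Thus $\|u_\e\|_{C^1}=O(\e)$ and $\|u_\e\|_{C^2}=O(1)$. By interpolation $u_\e\to0$ in $C^{1,\alpha}$.

\medskip
\underline{Step 2.} For small $\e$ the function $b$ is $1$-Lipschitz on $\tilde M$ for $g_\e=e^{2u_\e}g$.

We must check that $|db|_g\le e^{u_\e}$. For $|x|\le R\e$ we have equality. Everywhere else $b=t$, so $|db|_g\le1$ by \eqref{proj}. This settles the points where $u_\e=0$. It also settles the region $R\e\le|x|\le2R\e$, where $e^{2u_\e}$ lies between $|db|_g^2$ and $1$. There remain the other lifts of the tube. On them $|x|\ge\eta$ for some $\eta>0$ independent of small $\e$. So $|db|_g\le1/\cosh(\kappa\eta)<e^{u_\e}$ there, since $u_\e\to0$ uniformly.

\medskip
\underline{Step 3.} By step 2 and (a), every complete $g_\e$-gradient line of $b$ contained in $\{|x|\le R\e\}$ is a minimal geodesic, parametrized by $b$. Up to parametrization these are also the $g$-gradient lines. By the formulas in step 1 they solve
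\[ \frac{dy}{dt}=\nabla_yw(t,y)+O(\e), \]
with the error measured in $C^1$. The return map to the section $\{t=0\}$ in $M$ therefore converges to $P\circ f_w$ in $C^1$ near the hyperbolic set. For small $\e$ it has an invariant set conjugate to the full shift on $m$ symbols, whose orbits stay in $\{|y|<R\}$. Each return takes time $\tau$, because $b=t$ for $t\in\tau\Z$. Hence $\hm(g_\e)\ge(\log m)/\tau\ge H$.
\end{proof}

\subsection{Tori}

\begin{proof}[Proof of \ref{sharp} (ii)]
We use the KAM theorem for smooth perturbations of the nondegenerate integrable Hamiltonian $\frac12|\xi|^2$ on $T^*T^n$ \cite{Po}. It shows that every $g$ in a $C^\infty$-neighborhood of the flat metric has an invariant Lagrangian torus, which is the graph of a smooth closed nowhere vanishing $1$-form $\theta$, and on which the flow is smoothly conjugate to a linear flow. The Hamiltonian is constant on this torus, so after scaling $|\theta|_g=1$. The vector field $X$ dual to $\theta$ is then constant in suitable smooth coordinates on $T^n$.

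We claim that $X$ is a $C^\infty$ limit of vector fields whose flows contain a horseshoe. First approximate $X$ by a constant field of rational direction. After a linear change of coordinates this is a multiple of $\partial_t$ on $S^1\times T^{n-1}$. Since $n-1\ge2$, there are diffeomorphisms of $T^{n-1}$ with a transverse homoclinic point that are arbitrarily $C^\infty$-close to the identity. Indeed, take a short time map of a flow with a hyperbolic saddle having a homoclinic loop, and perturb it. Suspending these diffeomorphisms proves the claim.

Let $X'$ be such a field. Dividing by $\theta(X')$, which is close to $1$, preserves the horseshoe and achieves $\theta(X')=1$. The metric $g'=g_{X'}$ from (b) tends to $g_X=g$ as $X'\to X$. A primitive of $\theta$ on $\R^n$ is $1$-Lipschitz for $g'$, so by (a) all orbits of $X'$ are minimal geodesics of $g'$. Hence $\hm(g')>0$, whereas $h(g')=0$ because $\Z^n$ has polynomial growth.
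\end{proof}

\begin{remark}\rm
The last proof relies on KAM tori consisting of minimal geodesics. We do not know whether, on a manifold of hyperbolic type, the equality $\hm=h$ holds on an open and dense subset of $\RR$.
\end{remark}

\end{document}
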